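\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage[capitalise]{cleveref}
\renewcommand{\baselinestretch}{1.2}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xmin}{\xi_{\min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\crefname{rmk}{Remark}{Remarks}

\title{The minimum number of edges of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polytope; lower bound theorem; excess degree; f-vector; polyhedral subdivision}
\subjclass[2020]{Primary 52B05; Secondary 52B11}

\begin{document}

\begin{abstract}
Gr\"unbaum asked how few edges a $d$-polytope with $v$ vertices can have. In high dimensions, the lower bound theorems known so far reach $v=3d-1$, while the problem remains nontrivial until $v$ is about $d^{3/2}$. In every sufficiently high dimension, we find the exact minimum for all but $O(d^{5/4})$ values of $v$, and we find it to within $O(v)$ for every $v$.

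Write $v=a(d-1)+2+r$ with $0\le r\le d-2$, and let $\kappa$ be the smaller of $r$ and $d-1-r-(a-1)(a-2)$. We prove that, if $\kappa\ge0$, a polytope with at least $d+3$ facets has at least $\frac12dv+\frac12\kappa(d-1-\kappa)$ edges, and we construct polytopes with exactly this many. The proof rests on a structure theorem: if a polytope has few vertices and low excess degree, then its dual can be subdivided into a few cells, each with fewer than $2d$ facets.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the least number of edges of a $d$-dimensional polytope, or $d$-polytope, with a given number $v$ of vertices. Following Pineda-Villavicencio, Ugon and Yost \cite{PUY18}, we measure the number $f_1$ of edges of such a polytope $P$ by its {\it excess degree}, or excess,
\[\xi(P)=2f_1-dv=\sum_x\xi(x),\qquad\text{where }\xi(x)=\deg x-d\]
and $x$ runs over the vertices of $P$. We write $\xmin(v,d)$ for the least excess of a $d$-polytope with $v$ vertices, so that the least number of edges is $\frac12(dv+\xmin(v,d))$.

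The possible numbers of edges are known for $d\le4$ \cite[Chap.~10]{Gru03}, for $d=5$ \cite{PUY18,KM19} and for $d=6$ \cite{AA20}. In arbitrary dimension, Gr\"unbaum \cite[\S10.2]{Gru03} conjectured the minimum face numbers for $v\le2d$. His conjecture was proved for edges in \cite{PUY19}, and for all faces by Xue \cite{Xue21}. The minimum number of edges was then found for $v=2d+1$ \cite{PUY19} and $v=2d+2$ \cite{PUY22}. The strongest result to date, which covers faces of all dimensions, is that of Pineda-Villavicencio and Wang \cite{PW25} for $v\le3d-1$. At the other extreme, once $v$ exceeds a constant multiple of $d^{3/2}$, there is a simple polytope with $v$ vertices whenever $dv$ is even; see Bj\"orner and Linusson \cite{BL99}. Our subject is the long range in between.

Throughout, we put
\[\phi(t)=t(d-1-t),\qquad\text{and}\qquad v=a(d-1)+2+r\quad\text{with }a\ge1,\ 0\le r\le d-2.\]
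Our main result, in \S5, is that for all sufficiently large $d$,
\begin{equation}\label{eq:main}
\xmin(v,d)=\min\bigl\{\phi(r),\ \phi\bigl(r+(a-1)(a-2)\bigr),\ \pi(v,d)\bigr\}\qquad\text{whenever }r+(a-1)(a-2)\le d-1.
\end{equation}
Here $\pi(v,d)$ accounts for the polytopes with $d+2$ facets. It is the least value of $ij(d-i-j)$ over positive integers $i,j$ with $ij=v-d-1$ and $i+j\le d$, and is infinite if there are no such integers. The cases $a=1$ and $a=2$ are the known results just mentioned. For $a=3$, the first two terms are the excess degrees of the two families proposed as minimisers in \cite{PW25} for $3d\le v\le4d-4$, so we confirm that proposal for edges in high dimensions. Altogether \eqref{eq:main} settles about $\frac23d^{3/2}$ values of $v$.

For the values of $v$ not covered by \eqref{eq:main}, we show that $\xmin(v,d)\le3v$. With only $O(d^{5/4})$ exceptions, $\xmin(v,d)$ is then $0$ or $d-2$, according to whether or not a simple polytope with $v$ vertices exists; the $g$-theorem decides which. The constructions needed for all the upper bounds are in \S2.

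Earlier lower bounds were mostly proved by induction, passing to a facet and counting the faces outside it. This is hard to control when every facet misses many vertices, which already happens for two prisms glued along a simplex facet. We take a different route. In \S3, we show that if $P$ has at most $cd^2$ vertices, for a small constant $c$, and excess below about $d^2/4$, then the dual polytope has a subdivision into $O(v/d)$ cells, each with fewer than $2d$ facets. This can be viewed as a counterpart, for nonsimplicial polytopes with few facets, of the stacked triangulations in the generalised lower bound theorem of Murai and Nevo \cite{MN13}. In \S4, we express $v$ and bound $\xi(P)$ in terms of such a subdivision, by applying Gr\"unbaum's inequality to each cell. The estimates of \S3 are crude, but the counting in \S4 is sharp.

We have not tried to optimise the constants: the results hold for all $v$ once $d\ge10^{16}$. We do not treat small dimensions, and we do not find the exact minimum for the exceptional values of $v$.

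\section{Background: previous results and some special polytopes}

\subsection{Some basic results on the excess degree}
We refer to \cite{Gru03,Zie95} for general facts about polytopes, including Balinski's Theorem that the graph of a $d$-polytope is $d$-connected. The vertex figure of $P$ at $x$ is denoted by $P/x$, and the dual polytope by $P^*$. The first result below is Gr\"unbaum's inequality for edges. It is stated in \cite{PUY19} for $t\le d-1$, and is trivial for larger $t$.

\begin{theorem}[{\cite[Thm.~7]{PUY19}}]\label{thm:grunbaum}
A $d$-polytope with $d+1+t$ vertices has excess at least $\phi(t)$. Equivalently, it has at most $t(t+1)$ pairs of nonadjacent vertices.
\end{theorem}

\begin{theorem}[Excess Theorem, {\cite[Thm.~3.3]{PUY18}}]\label{thm:excess}
A nonsimple $d$-polytope has excess at least $d-2$.
\end{theorem}

The idea of applying \cref{thm:grunbaum} to a vertex figure comes from the proof of the Excess Theorem in \cite[\S2]{PWY24}.

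\begin{lemma}\label{lem:vertex}
Let $P$ be a $d$-polytope with $v$ vertices, and let $x$ be a vertex with excess $s$. Then
\begin{enumerate}[(i)]
\item $x$ lies in fewer than $v$ nontriangular 2-faces;
\item at most $s(s+1)+v$ pairs of neighbours of $x$ are nonadjacent;
\item $\xi(P)\ge\phi(s)+\sum_y\max\{0,\xi(y)-s\}$, where $y$ runs over all vertices of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontriangular 2-face containing $x$ also contains a vertex not adjacent to $x$, and two nonadjacent vertices lie in at most one 2-face. This gives (i).

The $(d-1)$-polytope $P/x$ has $d+s$ vertices. Two neighbours of $x$ which are nonadjacent in $P$ are either nonadjacent in $P/x$, or span a nontriangular 2-face with $x$. So (ii) follows from (i) and \cref{thm:grunbaum}.

For a neighbour $y$ of $x$, let $d-1+s_y$ be the number of 2-faces containing the edge $xy$. Each of these 2-faces contains its own second edge at $x$, and at $y$, so $s_y\le\min\{s,\xi(y)\}$. Hence $\xi(y)\ge s_y+\max\{0,\xi(y)-s\}$. Also $\sum_ys_y=\xi(P/x)\ge s(d-2-s)$ by \cref{thm:grunbaum}. Adding the excess of $x$ and of its non-neighbours gives (iii).
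\end{proof}

\subsection{Polytopes with few edges}
Denote by $\Delta_{i,j}$ the product of an $i$-simplex and a $j$-simplex. It is simple, with $(i+1)(j+1)$ vertices.

\begin{rmk}\label{rmk:dplus2}
The $d$-polytopes with $d+2$ facets are, combinatorially, the $(d-i-j)$-fold pyramids over $\Delta_{i,j}$, where $i,j\ge1$ and $i+j\le d$ \cite[\S6.1]{Gru03}. Such a pyramid has $d+1+ij$ vertices. Each apex has excess $ij$, and the other vertices are simple. So $\pi(v,d)$ is the least excess of a $d$-polytope with $v$ vertices and $d+2$ facets.
\end{rmk}

Our other examples come from slicing off a vertex with a hyperplane that passes through some of its neighbours.

\begin{lemma}\label{lem:slice}
Suppose a simple $d$-polytope with $n$ vertices has a face which is a $j$-simplex, where $0\le j\le d-1$. Then there is a $d$-polytope with $n+d-1-j$ vertices and excess $\phi(j)$.
\end{lemma}

\begin{proof}
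Let $u$ be a vertex of that face. Take the hyperplane through the other $j$ vertices of the face, and through the midpoints of the remaining $d-j$ edges at $u$. No vertex of the polytope, other than $u$ and its neighbours, lies in the simplex that these span. So the hyperplane cuts off only $u$, and creates a simplex facet. The $d-j$ new vertices are simple. Each of the $j$ old vertices in the hyperplane loses one edge and gains $d-j$, and no other degree changes.
\end{proof}

Now define
\[\beta_m=m(d-1)+2,\qquad \alpha_1=\beta_1,\qquad\alpha_{m+1}=\beta_{m+1}-(m-1)(m-2)\qquad(m\ge1).\]
Thus $\beta_m$ is the number of vertices of a simplex after $m-1$ successive vertex truncations, and $\alpha_{m+1}$ is the number of vertices of $\Delta_{m-1,d-m+1}$ after one. For $v=\beta_a+r$ as in \S1, put
\[\kappa(v)=\min\{v-\beta_a,\ \alpha_{a+1}-v\}=\min\{r,\ d-1-r-(a-1)(a-2)\}.\]
Note that $\kappa(v)\le\frac12(d-1)$. The condition in \eqref{eq:main} says that $\kappa(v)\ge0$. In that case $a\le\sqrt d+2$, and the smaller of the first two terms in \eqref{eq:main} is $\phi(\kappa(v))$.

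\begin{rmk}\label{rmk:distance}
For $1\le m\le d/2$, the distance from $v$ to the interval $[\alpha_m,\beta_m]$ is at least $\kappa(v)$. This is because both endpoints increase with $m$ in this range.
\end{rmk}

\begin{lemma}\label{lem:partition}
Let $\lambda_1,\dots,\lambda_n$ be positive integers, each at most $d/2$, whose sum is at most $a-1$, and let $0\le i\le d-1$. Then there is a $d$-polytope with $\beta_{a+1}-\sum_l\lambda_l(\lambda_l-1)+i$ vertices and excess $\phi(i)$.
\end{lemma}

\begin{proof}
Put $g_0=1$, and for $j\ge1$ let $g_j$ be the number of $l$ with $\lambda_l\ge j$. Since $g_1\ge g_2\ge\cdots$, this is an $M$-sequence. By the sufficiency part of the $g$-theorem \cite{BL81}, there is a simple $d$-polytope whose number of vertices is $\sum_jg_j(d+1-2j)=d+1+\sum_l\lambda_l(d-\lambda_l)$. Truncate a vertex $a-\sum_l\lambda_l\ge1$ times in succession. The result is simple, has a simplex facet, and has $\beta_{a+1}-\sum_l\lambda_l(\lambda_l-1)$ vertices. Now apply \cref{lem:slice} to a $(d-1-i)$-face of that facet.
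\end{proof}

\begin{proposition}\label{prop:upper}
Let $d\ge100$.
\begin{enumerate}[(i)]
\item If $\kappa(v)\ge0$, there is a $d$-polytope with $v$ vertices and excess $\phi(\kappa(v))$.
\item If $\kappa(v)<0$, then $\xmin(v,d)\le3v$.
\item Of all the $v$ with $\kappa(v)<0$, only $O(d^{5/4})$ have $\xmin(v,d)>d-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\kappa(v)=r$, apply \cref{lem:slice} with $j=d-1-r$ to a simplex truncated $a-1$ times. Otherwise apply it with $j=\kappa(v)\le d-a+1$ to $\Delta_{a-1,d-a+1}$.

(ii) Here $v=\beta_{a+1}-j$, where $1\le j\le d-1$ and $j<(a-1)(a-2)$. Let $\lambda$ be the least positive integer with $\lambda(\lambda-1)\ge j$. Then $\lambda\le\min\{a-1,\sqrt d+2\}$, and $i=\lambda(\lambda-1)-j$ is less than $2\lambda$. \cref{lem:partition} gives an example with excess $\phi(i)\le2ad\le3v$.

(iii) With $j$ as in (ii), let $\lambda_1$ be the largest integer with $\binom{\lambda_1}2\le\lceil j/2\rceil$. Then $\lambda_1\le\sqrt j+2$, and the difference $\lceil j/2\rceil-\binom{\lambda_1}2$ is less than $\lambda_1$. By Gauss's theorem on triangular numbers, this difference equals $\binom{\lambda_2}2+\binom{\lambda_3}2+\binom{\lambda_4}2$ for some positive integers $\lambda_2,\lambda_3,\lambda_4\le\sqrt{2\lambda_1}+1$. So \cref{lem:partition}, with $i=0$ or $1$, gives an example with excess at most $d-2$, unless $a\le\lambda_1+\dots+\lambda_4\le\sqrt j+O(j^{1/4})$. Since $a>\sqrt j$, each $j$ leaves only $O(j^{1/4})$ values of $a$.
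\end{proof}

\section{Structure of polytopes with few vertices and low excess}

In this section we put $\tau=10^{-4}d$, and fix a $d$-polytope $P$ with $v$ vertices and an integer $k$ such that
\begin{equation}\label{eq:hyp}
v\le2\tau^2,\qquad1\le k\le\tfrac12(d-1),\qquad\xi(P)<\phi(k).
\end{equation}
In particular $\xi(P)<d^2/4$. Since $v>d$, we also have $\tau>5000$.

We first group most of the vertices into clusters, each of which is nearly a complete graph. We then show that the facets meeting a cluster bound a polytope with few vertices. The duals of these polytopes will be the cells of our subdivision.

\subsection{Clusters}
Call a vertex {\it low} if its excess is less than $k$, and {\it high} otherwise. Low vertices exist, because $k(d+1)>\phi(k)$. Let $s$ be the largest excess of a low vertex, and let $h$ be the number of high vertices.

\begin{lemma}\label{lem:high}
We have $h+s<k$; in particular $h+s<d/2$.
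\end{lemma}

\begin{proof}
Since $\phi(t)\ge\phi(k)$ for $k\le t\le d-1-k$, \cref{lem:vertex}(iii) shows that every high vertex has excess at least $d-k$. Applying the same lemma to a vertex with excess $s$ gives
\[h(d-k-s)\le\xi(P)-\phi(s)<\phi(k)-\phi(s)=(k-s)(d-1-k-s).\qedhere\]
\end{proof}

Call an edge {\it long} if it lies in more than $\tau$ nontriangular 2-faces, and {\it short} otherwise. By \cref{lem:vertex}(i), each vertex belongs to at most $2v/\tau\le4\tau$ long edges. The ends of a short edge have at least $d-1-\tau$ common neighbours.

Let $S(x)$ consist of the vertex $x$ and all vertices joined to it by a short edge. The preceding remarks show that
\begin{equation}\label{eq:short}
\text{each member of $S(x)$ has at least $d-5\tau$ neighbours in $S(x)$,}
\end{equation}
and that $|S(x)\cap S(x')|\ge d+1-9\tau$ whenever $xx'$ is a short edge.

A {\it cluster} is the vertex set of a connected component of the graph formed by the low vertices and the short edges between them. Each cluster has at least $d-4\tau-h>0.49d$ vertices, so there are at most $3v/d$ clusters. The count in the next proof is in the spirit of that of Chakraborti and Loh \cite{CL20} for graphs covered by cliques.

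\begin{lemma}\label{lem:cluster}
Let $K$ be a cluster. Then $|K|\le1.76d-h$, and any facet of $P$ which meets $K$ contains all but at most $\omega:=0.77d-h$ of the vertices in $K$.
\end{lemma}

\begin{proof}
For a set $A$ of vertices, let $\psi(A)$ be twice the number of edges within $A$, minus $d|A|$. Clearly $\psi(A)\le\xi(P)$. List $K$ as $x_1,x_2,\dots$ so that each $x_i$ after the first is joined to an earlier one by a short edge. Put $A_i=S(x_1)\cup\dots\cup S(x_i)$, and let $\overline K\supseteq K$ be the last of these sets.

Let $s_1=\xi(x_1)$, and write $|A_1|=d+1+g_1$, so that $s_1-4\tau\le g_1\le s_1$. By \cref{lem:vertex}(ii),
\[\psi(A_1)\ge g_1(d+1+g_1)-2s_1(s_1+1)-2v\ge\phi(s_1)-9\tau d.\]
For $i\ge2$, put $g_i=|A_i\setminus A_{i-1}|$. The set $S(x_i)$ has at most $d+1+s$ members, and at least $d+1-9\tau$ of them lie in $A_{i-1}$. So $g_i\le s+9\tau$. By \eqref{eq:short}, there are at least $g_i(d-5\tau)-\binom{g_i}2$ edges within $A_i$ which are not within $A_{i-1}$. Hence
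\[\psi(A_i)-\psi(A_{i-1})\ge g_i(d-10\tau-g_i)\ge g_i(d-s-19\tau).\]
Adding these inequalities gives $(s_1+g_2+g_3+\cdots)(d-s-19\tau)\le d^2/4+9\tau d$. Together with \cref{lem:high}, this yields
\[|\overline K|+h\le d+1+\frac{d^2/4+9\tau d}{d-s-19\tau}+\frac d2-s.\]
The right side is convex in $s$, and is less than $1.76d$ both at $s=0$ and at $s=d/2$. Thus $|\overline K|\le1.76d-h$.

A facet containing $x\in K$ contains at least $d-1$ neighbours of $x$, and so at least $d-4\tau$ members of $\overline K$. It therefore omits at most $0.76d-h+4\tau\le\omega$ of them.
\end{proof}

\subsection{The polytope of a cluster}
We now discard the facets which do not meet a given cluster. To avoid unbounded polyhedra, we work with cones. Place $P$ in a hyperplane of $\R^{d+1}$ not containing the origin, and let $C$ be the cone over it. For each facet $F$ of $P$, let $\ell_F$ be a linear form which vanishes on $F$ and is nonnegative on $C$. For a cluster $K$, put
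\[C_K=\{z\in\R^{d+1}:\ \ell_F(z)\ge0\text{ for every facet $F$ meeting $K$}\}\supseteq C.\]
As $K$ has at least two vertices, this cone contains no line, and so it is the cone over a $d$-polytope $P_K$. We do not distinguish between a point of $P_K$ and the vectors on its ray. In this way $P$ is regarded as a subset of $P_K$.

The polytopes $P$ and $P_K$ coincide near every $x\in K$. So $x$ is a vertex of $P_K$, and intersecting with $P$ gives a dimension-preserving bijection from the faces of $P_K$ containing $x$ to the faces of $P$ containing $x$. A vertex of $P_K$ which lies in $P$ is a vertex of $P$. We call the other vertices of $P_K$ {\it virtual}.

\begin{lemma}\label{lem:PK}
Every vertex of $P_K$ is either a member of $K$, a high vertex of $P$, or virtual. At most $40\tau$ are virtual, and so $P_K$ has at most $1.77d$ vertices.
\end{lemma}

\begin{proof}
Let $T$ be the set of vertices of $P_K$ outside $K$ which have a neighbour in $K$. Take an edge $xp$ of $P_K$ with $x\in K$ and $p\in T$. We claim that it lies in at least $d/5$ triangular faces $xx'p$ with $x'\in K$.

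The edge lies in at least $d-1$ 2-faces of $P_K$. Each contains its own second edge $xx'$ of $P$ at $x$. With at most $4\tau+h$ exceptions, $xx'$ is short and $x'$ is low, so that $x'\in K$. Choose a facet of $P_K$ which contains $p$ but not $x$. It is defined by a facet of $P$ which meets $K$, so by \cref{lem:cluster} it omits at most $\omega$ of these vertices $x'$. When it contains $x'$, its intersection with the corresponding 2-face is a proper face containing both $p$ and $x'$. Then $px'$ is an edge, and the 2-face is a triangle. This happens at least $d-1-4\tau-h-\omega\ge d/5$ times, as claimed.

In particular, each $p\in T$ has at least $d/5$ neighbours in $K$. If $p$ were a low vertex of $P$, all the edges joining it to $K$ would be long. This is impossible, since $d/5>4\tau$. So $p$ is high or virtual.

Suppose $p$ is virtual. Then each triangle $xx'p$ in the claim meets $P$ in a polygon with at least four vertices: $x$, $x'$, and an interior point of each of $xp$ and $x'p$. Thus every edge $xp$ with $x\in K$ contains a long edge of $P$ at $x$. There are at most $4\tau|K|\le8\tau d$ pairs consisting of a member of $K$ and a long edge containing it, and each virtual member of $T$ accounts for at least $d/5$ of them. So $T$ has at most $40\tau$ virtual members, and $|T|\le h+40\tau<d$.

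Removing $T$ from the graph of $P_K$ separates $K$ from any remaining vertex. By Balinski's Theorem there is no such vertex. Finally, $|K|+h+40\tau\le1.77d$.
\end{proof}

Virtual vertices come in opposite pairs. For a vertex $p$ of $P_K$, let $\mathcal F(K,p)$ be the set of facets $F$ of $P$ which meet $K$ and satisfy $\ell_F(p)=0$.

\begin{lemma}\label{lem:pair}
Let $p$ be a virtual vertex of $P_K$.
\begin{enumerate}[(i)]
\item There is a cluster $K'\ne K$ such that $-p$ is a virtual vertex of $P_{K'}$, with $\mathcal F(K',-p)=\mathcal F(K,p)$.
\item If $p$ is also a vertex of $P_{K''}$, with $\mathcal F(K'',p)=\mathcal F(K,p)$, then $K''=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in K$ is adjacent to $p$ in $P_K$, the edge $xp$ meets $P$ in an edge $xz(x)$, where $z(x)$ is a vertex of $P$ lying strictly between $x$ and $p$. Let $M$ be the set of those $x$ for which $z(x)$ is low. Every other edge of $P_K$ at $p$ either ends in a virtual vertex or contains a high vertex of $P$. Distinct edges at $p$ meet only in $p$, so there are at most $h+40\tau$ of these other edges. In particular $|M|>0.49d$.

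(i) For each $x\in M$, the edge $xp$ lies in at least $d-1-h-40\tau$ 2-faces of $P_K$ whose other edge at $p$ is $x'p$ with $x'\in M$. Call such a 2-face {\it bad} if $z(x)z(x')$ is not an edge of $P$. In that case, the polygon in which it meets $P$ has a vertex in the relative interior of the triangle $z(x)\,p\,z(x')$, and hence in the relative interior of the 2-face. So there are at most $v$ bad 2-faces, and we can choose $x\in M$ for which $xp$ lies in at most $2v/|M|\le\tau$ of them.

Then $z(x)$ is joined by a short edge to $z(x')$ for at least $d-1-h-45\tau>\omega$ vertices $x'\in M$. Let $M'$ be the set of these $x'$, and let $K'$ be the cluster containing $z(x)$. Then $z(x')\in K'$ for all $x'\in M'$. Also $K'\ne K$, as $z(x)$ is not a vertex of $P_K$.

By \cref{lem:cluster}, a facet meeting $K$ contains $x'$ for some $x'\in M'$, and a facet meeting $K'$ contains $z(x')$ for some $x'\in M'$. Now $z(x')$ is a linear combination of $x'$ and $p$ with positive coefficients. It follows that $\ell_F(p)\le0$ for every facet $F$ meeting $K'$; that is, $-p\in C_{K'}$. It also follows that a facet $F$ with $\ell_F(p)=0$ meets $K$ if, and only if, it meets $K'$. So the defining forms of $C_{K'}$ which vanish at $-p$ are exactly the defining forms of $C_K$ which vanish at $p$. Therefore $-p$ is a vertex of $P_{K'}$. It is virtual, because $-p\notin C_K$ and $C\subseteq C_K$.

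(ii) The cones $C_K$ and $C_{K''}$ coincide near $p$. For each $x\in M$, then, $P_{K''}$ has an edge leaving $p$ in the direction of $x$. This edge contains $x$, since $x\in C\subseteq C_{K''}$. If it continues beyond $x$, it leaves $C_K$, and so ends in a virtual vertex. As $|M|>40\tau$, some $x\in M$ is itself a vertex of $P_{K''}$. Being low, it belongs to $K''$ by \cref{lem:PK}.
\end{proof}

\subsection{Subdividing the dual polytope}
A {\it subdivision} of a $d$-polytope $Q$ is a finite family of $d$-polytopes, called {\it cells}, whose union is $Q$, and any two of which intersect in a common proper face, possibly empty. A facet of $Q$ is {\it subdivided} if it is not a facet of any cell.

\begin{theorem}[Subdivision Theorem]\label{thm:subdivision}
If $P$ and $k$ satisfy \eqref{eq:hyp}, then $P^*$ has a subdivision into at most $3v/d$ cells, each with at most $1.77d$ facets, in which fewer than $k$ facets of $P^*$ are subdivided.
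\end{theorem}

\begin{proof}
Scale the forms $\ell_F$ to take the value 1 at a fixed interior point of $P$. They are then the vertices of $P^*$. Write $x^*$ for the facet of $P^*$ corresponding to a vertex $x$ of $P$. For each cluster $K$, let
\[Q_K=\conv\{\ell_F:\ F\text{ meets }K\}\subseteq P^*.\]
This polytope is dual to $P_K$, so it has at most $1.77d$ facets, one for each vertex $q$ of $P_K$. If $q$ is a vertex of $P$, the corresponding facet lies in $q^*$, and is all of $q^*$ when $q\in K$. If $q$ is virtual, \cref{lem:pair} shows that the facet is also a facet of exactly one other polytope $Q_{K'}$, which lies on the opposite side of it.

Consider the number of polytopes $Q_K$ containing a point which moves along a generic segment in the interior of $P^*$. This number never changes, since the polytopes which the point leaves are paired with those which it enters. Near a generic point of $x^*$, where $x$ is low, the number is 1; indeed, by \cref{lem:PK}, only the polytope belonging to the cluster of $x$ has a facet in $x^*$. So the $Q_K$ cover $P^*$ and have disjoint interiors.

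That they meet in common faces is a standard consequence (compare \cite{GR89}), and we recall the argument. Let two of them contain a point $z$. A generic segment joining their interiors, close to $z$, passes through a sequence of polytopes $Q_K$ in which consecutive terms share a facet containing $z$. So the smallest face containing $z$ is the same in all of them. Taking $z$ in the relative interior of the intersection of the two polytopes shows that this intersection is a face of both.

Finally, $x^*$ can only be subdivided if $x$ is high, and $h<k$.
\end{proof}

For example, let $P$ consist of two simplicial prisms glued along a simplex facet, in such a way that no facets merge. It has $3d$ vertices and excess $d$. The clusters are the three layers of $d$ vertices, and $P^*$ is subdivided into a prism and two simplices.

\section{Counting in a subdivision}

For a polytope $R$ of any dimension, let $\eta(R)$ be its number of facets minus $(\dim R+1)$. Thus $\eta(R)=0$ only for simplices, and $\eta(A)\le\eta(R)$ for every facet $A$ of $R$. If $P$ is a $d$-polytope, then $\xi(P)$ is the sum of $\eta(A)$ over the facets $A$ of $P^*$. In dual form, \cref{thm:grunbaum} says that every $d$-polytope $R$ satisfies
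\begin{equation}\label{eq:dual}
\sum_{A\text{ a facet of }R}\eta(A)\ge\phi(\eta(R)).
\end{equation}

In this section $P$ is any $d$-polytope with $v$ vertices, and $R_1,\dots,R_m$ are the cells of any subdivision of $P^*$. Two cells are {\it adjacent} if they share a facet. We use the following notation:
\begin{itemize}
\item $e$ is the number of adjacent pairs of cells, and $\nu=\binom m2-e$;
\item $\eta_i=\eta(R_i)$, and $\varepsilon=\sum_i\eta_i$;
\item $\mu_A+1$ is the number of cells having a facet in the facet $A$ of $P^*$, and $\mu=\sum_A\mu_A$.
\end{itemize}
Counting the facets of the cells, and noting that the adjacency graph is connected, we obtain
\begin{equation}\label{eq:count}
v=m(d+1)+\varepsilon-2e-\mu,\qquad m-1\le e\le\binom m2.
\end{equation}
So a cell which is not a simplex raises $v$, and a subdivided facet lowers it. We show next that both force excess. For a finite family of nonnegative integers $t_i$, put
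\[\Theta(t_i)=\sum_i\phi(t_i)-\sum_{i\ne j}\min\{t_i,t_j\},\]
the last sum being over ordered pairs. Members equal to zero do not affect the value.

\begin{lemma}\label{lem:theta}
$\xi(P)\ge\Theta(\eta_i)+\Theta(\mu_A)$.
\end{lemma}

\begin{proof}
A facet $A$ of $P^*$ inherits a subdivision with $\mu_A+1$ cells $B$, each of which is a facet of some $R_i$. Let $e_A$ be the number of adjacent pairs among them, so that $2e_A\le\mu_A(\mu_A+1)$. Each facet $D$ of $A$ has the form $A\cap A'$ for a unique other facet $A'$ of $P^*$, and inherits a subdivision with, say, $\mu_D+1$ cells. These are facets of distinct cells of $A$, and also of distinct cells of $A'$. Hence $\mu_D\le\min\{\mu_A,\mu_{A'}\}$. Applying \eqref{eq:count} to $A$, in dimension $d-1$, we find
\[\eta(A)=\sum_B\eta(B)+d\mu_A-2e_A-\sum_D\mu_D\ge\sum_B\eta(B)+\phi(\mu_A)-\sum_{A'\ne A}\min\{\mu_A,\mu_{A'}\}.\]
Summing over $A$ gives $\xi(P)\ge\sum_B\eta(B)+\Theta(\mu_A)$, where $B$ now runs over all facets of cells which lie in the boundary of $P^*$.

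A facet $B$ shared by $R_i$ and $R_j$ has $\eta(B)\le\min\{\eta_i,\eta_j\}$. So by \eqref{eq:dual}, the boundary facets of $R_i$ contribute at least $\phi(\eta_i)-\sum_{j\ne i}\min\{\eta_i,\eta_j\}$. Summing over $i$ completes the proof.
\end{proof}

Let $\overline\phi(t)=\phi(\min\{t,\lfloor\frac12(d-1)\rfloor\})$. On $[0,\infty)$ this function is nondecreasing and concave, and it vanishes at 0. So it is subadditive.

\begin{lemma}\label{lem:numbers}
Let $d\ge5$, and let $t_1\ge\dots\ge t_n$ be positive integers with $n\le\frac12(d-1)$, $t_1\le\frac12(d-1)$, and $t_i\le d/5$ for $i\ge2$. Then $\Theta(t_i)\ge\overline\phi(t_1+\dots+t_n)$.
\end{lemma}

\begin{proof}
Using $2\min\{t_1,t_i\}=2t_i$, and $2\min\{t_i,t_j\}\le t_i+t_j$ for $i,j\ge2$, we get
\[\Theta(t_i)\ge\phi(t_1)+\sum_{i\ge2}t_i(d-1-n-t_i).\]
Within the given ranges, the right side is nondecreasing in each variable. To bound it below, we may therefore decrease the $t_i$, keeping them positive and in order, until their sum is $t=\min\{\sum t_i,\lfloor\frac12(d-1)\rfloor\}$. Now $n+t_i\le t+t_1$, so the right side is at least $\phi(t_1)+(t-t_1)(d-1-t-t_1)=\phi(t)$.
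\end{proof}

The last lemma explains the special role of the polytopes with $d+2$ facets.

\begin{lemma}\label{lem:circuit}
If $P$ has at least $d+3$ facets, then $\nu+\varepsilon\ge m-2$.
\end{lemma}

\begin{proof}
Suppose that $\nu+\varepsilon\le m-3$. Let $m'$ of the cells be simplices, and let $m''=m-m'\le\varepsilon$. The graph on the simplex cells in which nonadjacent cells are joined has at most $m'-3$ edges, so it has at least three components. Choose cells $S_1,S_2,S_3$ from different components. They are pairwise adjacent, and every other simplex cell is adjacent to at least two of them.

If a simplex cell is adjacent to two other cells, it shares different facets with them, and so each of its vertices belongs to one of them. Consequently any two of $S_1,S_2,S_3$ have between them the same set $W$ of $d+2$ vertices, and $W$ contains the vertices of every simplex cell.

Let $R$ be a cell which is not a simplex, and suppose it is adjacent to $n_R$ simplex cells. It has at least $d+2$ vertices, and it is not $\conv W$, which contains $S_1$. So it has a vertex outside $W$. This vertex lies in at least $d$ facets of $R$, none of which is shared with a simplex cell. Hence $d+1+\eta(R)\ge d+n_R$. Summing over all such $R$,
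\[\nu+\varepsilon\ge\sum_R\bigl(m'-n_R+\eta(R)\bigr)\ge m''(m'-1).\]
If $m''\ge1$, the right side is at least $m'+m''-2=m-2$, contrary to our assumption. So every cell is a simplex, and $P^*=\conv W$. But then $P$ has at most $d+2$ facets.
\end{proof}

\section{Minimum number of edges}

We can now combine the two previous sections.

\begin{lemma}\label{lem:combine}
If $P$ and $k$ satisfy \eqref{eq:hyp}, then $\kappa(v)<k+6v/d$. If moreover $P$ has at least $d+3$ facets, then $\kappa(v)<k$.
\end{lemma}

\begin{proof}
Take the subdivision given by \cref{thm:subdivision}, with the notation of \S4, and order its cells so that $\eta_1\ge\eta_2\ge\cdots$. We have $m\le3v/d<d/100$ and $\eta_1\le0.77d-1$. Fewer than $k$ of the numbers $\mu_A$ are positive, and each is less than $m$. So \cref{lem:numbers} gives $\Theta(\mu_A)\ge\overline\phi(\mu)\ge0$.

By \cref{lem:theta}, it follows that
\[d^2/4>\xi(P)\ge\Theta(\eta_i)\ge\sum_i\eta_i(d-m-\eta_i).\]
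Every term in the last sum is nonnegative, and any term with $\eta_i>d/5$ exceeds $0.15d^2$. Thus $\eta_i\le d/5$ for all $i\ge2$.

Put $t_1=\min\{\eta_1,d-1-\eta_1\}$ and $t_i=\eta_i$ for $i\ge2$, and let $t=\sum_it_i$. Then $\phi(t_1)=\phi(\eta_1)$, and $t_1$ is still the largest member of the family, since $d-1-\eta_1>d/5$. So $\Theta(t_i)=\Theta(\eta_i)$, and \cref{lem:theta,lem:numbers} give
\[\phi(k)>\xi(P)\ge\overline\phi(t)+\overline\phi(\mu)\ge\overline\phi(t+\mu).\]
We conclude that $t+\mu<k$. It remains to locate $v$ and apply \cref{rmk:distance}.

{\bf Case 1.} $t_1=\eta_1$.

Here $\varepsilon+\mu<k$. From \eqref{eq:count} and $e\ge m-1$, we get $v\le\beta_m+\varepsilon$. If $m=1$, then $v\ge\alpha_1$. If $m\ge2$, then $\alpha_m=m(d+2-m)+2(m-2)$, and \eqref{eq:count} can be rewritten as
\[v=\alpha_m+2\bigl(\nu+\varepsilon-(m-2)\bigr)-(\varepsilon+\mu).\]
So the distance from $v$ to $[\alpha_m,\beta_m]$ is less than $k+2m\le k+6v/d$. If $P$ has at least $d+3$ facets, \cref{lem:circuit} shows that this distance is less than $k$.

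{\bf Case 2.} $t_1=d-1-\eta_1$.

Now \eqref{eq:count} becomes
\[v=\beta_{m+1}-2(e-m+1)-t_1+(t-t_1)-\mu.\]
Since $0\le2(e-m+1)\le(m-1)(m-2)=\beta_{m+1}-\alpha_{m+1}$, the distance from $v$ to $[\alpha_{m+1},\beta_{m+1}]$ is at most $t+\mu<k$.
\end{proof}

\begin{theorem}[Lower bound theorem for edges]\label{thm:lower}
Let $P$ be a $d$-polytope with $v$ vertices, where $\kappa=\kappa(v)\ge0$. Suppose that $v\le2\cdot10^{-8}d^2$; this is automatic if $d\ge10^{16}$. If $P$ has at least $d+3$ facets, then
\[f_1(P)\ge\tfrac12dv+\tfrac12\kappa(d-1-\kappa).\]
Whatever the number of facets, $\xi(P)\ge\phi(\kappa)-7v$.
\end{theorem}

\begin{proof}
From $\kappa\ge0$ we get $v\le(a+1)d\le(\sqrt d+3)d$, which is at most $2\cdot10^{-8}d^2$ when $d\ge10^{16}$.

The first inequality is trivial if $\kappa=0$. If it failed for $\kappa\ge1$, then \eqref{eq:hyp} would hold with $k=\kappa$, and \cref{lem:combine} would give $\kappa<\kappa$.

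For the second, put $k=\kappa-\lceil6v/d\rceil$, and note that $d\lceil6v/d\rceil\le7v$. If $k\le0$, then $\phi(\kappa)\le d\kappa\le7v$, and there is nothing to prove. Otherwise \cref{lem:combine} shows that $\xi(P)\ge\phi(k)\ge\phi(\kappa)-d(\kappa-k)\ge\phi(\kappa)-7v$.
\end{proof}

This brings us to the result announced in \S1.

\begin{theorem}\label{thm:final}
Let $d\ge10^{16}$ and $v\ge d+1$.
\begin{enumerate}[(i)]
\item If $\kappa(v)\ge0$, the minimum number of edges of a $d$-polytope with $v$ vertices is exactly
\[\tfrac12dv+\tfrac12\min\{\phi(\kappa(v)),\ \pi(v,d)\}.\]
\item For all but $O(d^{5/4})$ of the remaining values of $v$, the minimum is $\frac12dv$ if there is a simple $d$-polytope with $v$ vertices, and $\frac12(dv+d-2)$ otherwise.
\item For every $v$, the minimum differs from $\frac12dv+\frac12\phi(\max\{\kappa(v),0\})$ by at most $\frac72v$.
\end{enumerate}
\end{theorem}

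\begin{proof}
(i) The simplex has $\kappa(v)=0$. The polytopes with $d+2$ facets are dealt with by \cref{rmk:dplus2}, and all others by \cref{thm:lower}. The value $\phi(\kappa(v))$ is attained, by \cref{prop:upper}(i).

(ii) Combine \cref{prop:upper}(iii) with the Excess Theorem.

(iii) If $\kappa(v)\ge0$, use \cref{prop:upper}(i) and the last assertion of \cref{thm:lower}. Otherwise use \cref{prop:upper}(ii).
\end{proof}

Part (iii) describes the overall shape of $\xmin(v,d)$. Up to an error $O(v)$, its graph is a sequence of arches, one for each $a$. The $a$th arch has width $L=d-1-(a-1)(a-2)$ and height $\phi(L/2)$. The arches shrink as $a$ grows, and disappear when $v$ is about $d^{3/2}$.

Two questions remain. The exceptional values in (ii) lie in the intervals $[\alpha_m,\beta_m]$, where the vertex counts of simple polytopes have further, smaller gaps. \cref{thm:subdivision} still applies to the minimisers there, but an exact answer would require a finer description of the possible values of $e$, $\varepsilon$ and $\mu$ than \cref{lem:circuit} provides. Secondly, the first inequality of \cref{thm:lower} holds for $v\le3d-1$ without any assumption that $d$ is large \cite{PUY19,PW25}. We do not know whether it holds for all $v$ in every dimension.

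\end{document}
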